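# The SIR tail of an arbitrary stationary cellular network: an unconditional tail law and a sharp universal expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganti and Haenggi stated that the signal-to-interference ratio (SIR) in a stationary cellular network satisfies $\mathbb P(\mathrm{SIR}>\theta)\sim c_0\theta^{-\delta}$. Miyoshi and Shirai proved this under extra hypotheses on the geometry and the fading. We remove those hypotheses and then replace the one-term law by an explicit expansion, with an error bound that does not depend on the point process. For Nakagami-$m$ fading the error is $O(\theta^{-\delta-m})$, and this order is optimal. For lognormal fading the expansion holds to all orders. Without fading it converges and is exact above an explicit threshold. As an application, we show that the SIR gain can exceed both of its asymptotic values.

## 1. Setting and previous results

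Let $d\ge1$, $\alpha>d$ and $\delta=d/\alpha$. Write $\kappa$ for the volume of the unit ball and $\operatorname{sinc}\delta=\sin(\pi\delta)/(\pi\delta)$.

A *network* is a simple, stationary, almost surely nonempty point process $\Phi\subset\mathbb R^d$ of finite intensity $\lambda$. Its points carry i.i.d. fading variables $h_x\ge0$, independent of $\Phi$, with distribution function $F$. We assume throughout that
$$0<\mu:=\mathbb E h^\delta<\infty .$$
With $x_0$ the point nearest to the origin, put
$$\mathrm{SIR}=\frac{h_{x_0}|x_0|^{-\alpha}}{\sum_{x\in\Phi\setminus\{x_0\}}h_x|x|^{-\alpha}},\qquad p(\theta)=\mathbb P(\mathrm{SIR}>\theta).$$

Under the Palm distribution $\mathbb P^o$, let $h$ be the fading of the point at the origin. List the other points by increasing norm as $X_1,X_2,\dots$, breaking ties lexicographically, and let $h_1,h_2,\dots$ be their fadings. Set
$$I(x)=\sum_{k\ge1}h_k|x-X_k|^{-\alpha},\qquad I_0=I(0),\qquad R=|X_1|.$$
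Let $V$ be the Voronoi cell of the origin.

The main theorem of Ganti and Haenggi [1, Theorem 4] states, for $d=2$, that
$$p(\theta)\sim c_0\theta^{-\delta}\quad(\theta\to\infty),\qquad c_0=\lambda\kappa\mu\,\mathbb E^oI_0^{-\delta}.\tag{1}$$
In their notation $c_0=\mathsf{EFIR}^\delta$.

Miyoshi and Shirai [2, 3] pointed out that the proof exchanges a limit and an integral without justification. The best general result I know is their Theorem 2.1 in [3]. It gives (1) for $d\ge2$ under three further assumptions:

- $\mathbb Ee^{-sh}=O(s^{-b})$ as $s\to\infty$, for some $b>0$;
- $\mathbb E^o|X_k|^d<\infty$ for some $k>\delta/b$;
- the circumradius of $V$ has a finite $d$-th moment.

They also give a network that violates these assumptions. Neither their theorem nor that of [1] gives a rate of convergence or a second term. To my knowledge, finer information has been available only for particular models, such as the Poisson process [4], the Ginibre process [5] and the hexagonal grid [6].

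## 2. New results

Let $\tau$ be the largest number of unit vectors in $\mathbb R^d$ with pairwise angles strictly greater than $60^\circ$. Put $B=2^d(6\tau+2)$. In the plane, $\tau=5$ and $B=128$.

**Theorem 1 (unconditional tail law).** Relation (1) holds for every network and every fading law with $0<\mu<\infty$. Moreover,
$$0<c_0\le2\tau\operatorname{sinc}\delta,\qquad p(\theta)\le B\theta^{-\delta}\quad\text{for all }\theta>0.$$
If $F(0)=0$, then $\theta^\delta p(\theta)-c_0\to0$ uniformly over all networks.

The condition $\mu<\infty$ cannot be dropped. If $\mu=\infty$, then $h_k^\delta>k$ infinitely often by Borel–Cantelli. The ergodic theorem gives $|X_k|^d=O(k)$, so the interference is almost surely infinite.

For the main theorem, let $\Delta$ be the Laplacian and define, for $j\ge0$,
$$\delta_j=\delta+\frac{2j}{\alpha},\qquad \gamma_j=\frac{\pi^{d/2}}{4^j\,j!\,\Gamma(d/2+j+1)},\qquad c_j=\lambda\gamma_j\,\mathbb E[h^{\delta_j}]\;\mathbb E^o\big[\Delta^j(I^{-\delta_j})(0)\big].$$
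For $j=0$ this agrees with (1). Put
$$\theta_0=\big(2^{1/(\alpha+1)}-1\big)^{-(\alpha+1)},\qquad L=2^\alpha\theta_0 .$$
For real $m>0$ we use the following condition, which concerns the fading alone:
$$F(x)\le Kx^m\ \text{ for all }x>0,\qquad \mathbb Eh^{\delta+m}<\infty.\tag{$H_m$}$$
Nakagami-$m$ fading satisfies $(H_m)$. Rayleigh and Rician fading satisfy $(H_1)$. Lognormal fading satisfies $(H_m)$ for every $m$.

**Theorem 2 (universal expansion).** Let $\Phi$ be any network.

(a) Under $(H_m)$, the expectation defining $c_j$ converges absolutely whenever $2j\le m\alpha$. For every $\theta>0$,
$$\Big|p(\theta)-\sum_{0\le2j<m\alpha}c_j\theta^{-\delta_j}\Big|\le B\Big(3+\frac{2m}\delta\Big)KL^m\,\frac{\mathbb Eh^{\delta+m}}{\mu}\;\theta^{-\delta-m}.\tag{2}$$
The right side does not depend on $\Phi$.

(b) Under $(H_m)$, as $\theta\to\infty$,
$$p(\theta)=\sum_{0\le2j\le m\alpha}c_j\theta^{-\delta_j}+o(\theta^{-\delta-m}).$$

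(c) If $0<h_-\le h\le h_+<\infty$ almost surely, then
$$p(\theta)=\sum_{j=0}^\infty c_j\theta^{-\delta_j}\qquad\text{for all }\theta>\theta_0h_+/h_-,$$
and the series converges absolutely.

**Theorem 3 (sharpness).** Assume $(H_m)$ and $\liminf_{x\downarrow0}F(x)/x^m>0$, as for Nakagami-$m$ fading.

(a) There is $c>0$ such that, for all large $\theta$, the supremum over networks of the left side of (2) is at least $c\theta^{-\delta-m}$.

(b) Suppose that $m\alpha/2$ is not an integer. For every positive function $\omega(\theta)\to0$ there is a network for which the error in Theorem 2(b) is not $O(\omega(\theta)\theta^{-\delta-m})$.

Following [1], define the gain over the Poisson process by $p(G(\theta)\theta)=p_{\rm PPP}(\theta)$. Its limits at $0$ and $\infty$ are denoted $G_0$ and $G_\infty$, and $G_\infty=(c_0/\operatorname{sinc}\delta)^{1/\delta}$. Theorem 1 therefore gives $G_\infty\le10^{\alpha/2}$ for every planar network.

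For square and triangular lattices, [1, Section VI-A] observes numerically that $G(\theta)$ approaches $G_\infty$ from below. It also raises the possibility that $G(\theta)\le\max(G_0,G_\infty)$ in general. We prove the first statement and disprove the second.

**Theorem 4 (the gain).** Let $d=2$ and let the fading be Rayleigh, that is, $h\sim\mathrm{Exp}(1)$. For every network,
$$G(\theta)=G_\infty\Big(1+\frac{c_1\operatorname{sinc}\delta}{\delta c_0^2}\,\theta^{-\delta}+o(\theta^{-\delta})\Big).\tag{3}$$
We have $c_1<0$ for every uniformly shifted lattice and for the Ginibre process. We have $c_1>0$ for every Matérn cluster process. For some Matérn cluster processes, $G(\theta)>\max(G_0,G_\infty)$ for all large $\theta$.

The numerical constants in these theorems are not claimed to be optimal.

## 3. An integrable majorant

Campbell's formula gives
$$\mathbb E\sum_{x\in\Phi}\min(1,h_x|x|^{-\alpha})=\lambda\kappa\mu/(1-\delta)<\infty .$$
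So the interference series converges almost surely. Its convergence at infinity is a translation-invariant property, and therefore also holds under $\mathbb P^o$. Since $\Phi$ is infinite and $\mathbb P(h>0)>0$, we have $0<I_0<\infty$. The function $I$ is smooth on $\{|x|<R\}$.

For $s\ge0$, consider the volume
$$A(s)=\big|\{x\in V:\ |x|^\alpha I(x)<s\}\big| .$$
The Palm inversion formula [13] expresses a stationary expectation as $\lambda$ times the Palm expectation of an integral over user positions in $V$. It gives
$$p(\theta)=\lambda\,\mathbb E^oA(h/\theta),\qquad \lambda\,\mathbb E^o|V|=1.\tag{4}$$

The first lemma shows that one of the Miyoshi–Shirai assumptions always holds. It uses the classical covering bound for nearest-neighbour balls [8, 9], whose proof we include.

**Lemma 1.** For every $k\ge1$, $\ \lambda\kappa\,\mathbb E^o|X_k|^d\le\tau k$.

*Proof.* Let $r_k(x)$ be the distance from $x\in\Phi$ to its $k$-th nearest neighbour. By the Campbell–Mecke formula,
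$$\lambda\kappa\,\mathbb E^o|X_k|^d=\mathbb E\,\#\{x\in\Phi:\ 0<|x|<r_k(x)\}.$$

Take any finite subset of the set being counted. Select a remaining point $x$ of largest norm, delete all points within distance $|x|$ of $x$, and repeat. Each step deletes at most $k$ points, including $x$, because $|x|<r_k(x)$.

If $x$ is selected before $x'$, then $|x-x'|>|x|\ge|x'|$. The angle between $x$ and $x'$ therefore exceeds $60^\circ$. So there are at most $\tau$ steps. ∎

**Lemma 2.** Let $g_k\ge0$ be i.i.d., independent of $\Phi$, with $0<\mathbb Eg^\delta<\infty$. For every $l\ge1$,
$$\lambda\kappa\,\mathbb E^o\Big(\sum_{k\ge l}g_k|X_k|^{-\alpha}\Big)^{-\delta}\le\frac{(l+1)\,\tau\operatorname{sinc}\delta}{\mathbb Eg^\delta}.$$

*Proof.* Put $S=\sum_{k\ge l}g_kk^{-1/\delta}$. Almost surely $S>0$. Also $S<\infty$, because $\sum_k\mathbb E\min(1,gk^{-1/\delta})\le\mathbb Eg^\delta/(1-\delta)$.

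Apply Jensen's inequality to the convex function $y^{-1/\delta}$, with weights $w_k=g_kk^{-1/\delta}/S$ and values $y_k=|X_k|^d/k$:
$$\Big(\sum_{k\ge l}g_k|X_k|^{-\alpha}\Big)^{-\delta}=S^{-\delta}\Big(\sum_k w_ky_k^{-1/\delta}\Big)^{-\delta}\le S^{-\delta}\sum_k w_ky_k .$$
By independence and Lemma 1, the quantity to be bounded is at most $\tau\,\mathbb ES^{-\delta}$.

For $t>0$, the function $\psi(u)=\mathbb E(1-e^{-tgu^{-1/\delta}})$ is decreasing and at most $1$. Its integral over $(0,\infty)$ is $w=\Gamma(1-\delta)\,\mathbb E[g^\delta]\,t^\delta$. Hence
$$\mathbb Ee^{-tS}=\prod_{k\ge l}(1-\psi(k))\le \exp\Big(-\int_l^\infty\psi\Big)\le e^{-(w-l)_+}.$$
It follows that
$$\mathbb ES^{-\delta}=\frac1{\Gamma(\delta)}\int_0^\infty t^{\delta-1}\,\mathbb Ee^{-tS}\,dt\le\frac{l+1}{\Gamma(1+\delta)\Gamma(1-\delta)\,\mathbb Eg^\delta}.$$
Finally, $\Gamma(1+\delta)\Gamma(1-\delta)=1/\operatorname{sinc}\delta$. ∎

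We now bound $A(s)$ using the volume of $V$ instead of its circumradius. We leave out the nearest interferer, so that its fading can be integrated separately later. Put
$$a=(\mu/2)^{1/\delta},\qquad J=\sum_{k\ge2}h_k\mathbf 1\{h_k>a\}|X_k|^{-\alpha},\qquad M=2^d\Big(\kappa J^{-\delta}+\frac{2|V|}{\mu}\Big).$$
Then $J>0$ almost surely, the triple $(J,M,R)$ is independent of $(h,h_1)$, and
$$I_0\ge h_1R^{-\alpha}+J.\tag{5}$$

**Lemma 3.** We have $\lambda\mathbb E^oM\le B/\mu$, and $A(s)\le s^\delta M$ for all $s\ge0$.

*Proof.* Since $\mathbb E[h^\delta;h>a]\ge\mu/2$, the first claim follows from (4) and Lemma 2 with $l=2$.

If $s>2^{-\alpha}a$, then $A(s)\le|V|\le2^{d+1}s^\delta|V|/\mu\le s^\delta M$.

Now let $s\le2^{-\alpha}a$, and suppose $|x|^\alpha I(x)<s$. For each $k$ with $h_k>a$, the inequality $h_k|x|^\alpha<s|x-X_k|^\alpha$ gives $|x|<\frac12|x-X_k|$. The triangle inequality then gives $|x-X_k|<2|X_k|$. Thus $I(x)\ge2^{-\alpha}J$, and so $|x|^d\le2^ds^\delta J^{-\delta}$. Hence $A(s)\le2^d\kappa s^\delta J^{-\delta}\le s^\delta M$. ∎

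## 4. An exact series for the covered volume

This section is deterministic. Related geometric facts about reception zones, namely star-shapedness and confinement by discs, appear in [10, 11]. For $s\ge0$ put
$$\rho=\Big(\frac s{I_0}\Big)^{1/\alpha},\qquad \xi=\Big(\frac{Ls}{I_0R^\alpha}\Big)^{1/\alpha},\qquad T_j=\gamma_j\,s^{\delta_j}\,\Delta^j(I^{-\delta_j})(0).$$
In particular $T_0=\kappa\rho^d$.

**Lemma 4.**

(i) For all $j\ge0$, $\ |T_j|\le2^d\kappa\rho^d(\xi/2)^{2j}$.

(ii) If $\xi<2$, then $A(s)=\sum_{j\ge0}T_j$.

(iii) For every integer $n\ge1$ and every real $q\in[2n-2,2n]$,
$$\Big|A(s)-\sum_{j<n}T_j\Big|\le2^{d+1}\kappa\rho^d\xi^q+A(s)\mathbf 1\{\xi>1\}.$$

*Proof.* We may assume $s>0$. Put
$$\eta=1-2^{-1/(\alpha+1)},\qquad \beta=(2\eta)^{-1/\alpha}.$$
Then $\eta<1/2$. Also $\eta\ge\frac1{2(\alpha+1)}\ge2^{-\alpha-1}$, so $\beta\le2$. Since $2\eta^{\alpha+1}=1/\theta_0$, we have
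$$\frac{\beta\rho}{\eta R}=\frac\xi2.\tag{6}$$

*Step 1: holomorphic extension along a ray.* Fix a unit vector $u$. If $y$ makes an angle $\phi$ with $u$, then for real $z$ with $|z|<|y|$,
$$|zu-y|^{-\alpha}=|y|^{-\alpha}\,(1-ze^{i\phi}/|y|)^{-\alpha/2}\,(1-ze^{-i\phi}/|y|)^{-\alpha/2}.$$
The product of the last two factors is a power series in $z$ with constant term $1$. Its coefficients are bounded in modulus by those of $(1-z/|y|)^{-\alpha}$.

The function $I(zu)/I_0$ is a convex combination of such series, so it extends holomorphically to $|z|<R$. On $|z|\le\eta R$,
$$|I(zu)/I_0-1|\le(1-\eta)^{-\alpha}-1=1-2\eta .$$
Hence the principal power $\varphi_u(z)=(I(zu)/I_0)^{-1/\alpha}$ is holomorphic near this closed disc, and $|\varphi_u|\le\beta$ on it.

*Step 2: the coefficients.* Write $\langle\cdot\rangle$ for the average over unit vectors $u$, and $[z^k]$ for the $k$-th Taylor coefficient. Let $H$ be smooth near $0$. The average $\langle[z^k]H(zu)\rangle$ vanishes for odd $k$. For even order, Pizzetti's formula states that
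$$\big\langle[z^{2j}]H(zu)\big\rangle=\frac{\Gamma(d/2)}{4^j\,j!\,\Gamma(d/2+j)}\,\Delta^jH(0).$$
Taking $H=(I/I_0)^{-\delta_j}$ gives
$$T_j=\kappa\,\frac d{d+2j}\,\rho^{d+2j}\,\big\langle[z^{2j}]\varphi_u(z)^{d+2j}\big\rangle.\tag{7}$$
Cauchy's estimate bounds the coefficient by $\beta^{d+2j}(\eta R)^{-2j}$. Together with (6) and $\beta\le2$, this proves (i).

*Step 3: the boundary along a ray.* Let $\xi<2$. By (6), $\rho|\varphi_u(z)|<|z|$ on the circle $|z|=\eta R$. Under this condition, Lagrange's theorem [12, §7.32] says that $z=\rho\varphi_u(z)$ has exactly one root $\zeta(u)$ inside the circle, and that
$$\zeta(u)^d=\sum_{k\ge d}\frac dk\,\rho^k\,[z^{k-d}]\varphi_u(z)^k.\tag{8}$$
The series converges uniformly in $u$, by Cauchy's estimate.

The real function $r-\rho\varphi_u(r)$ is negative at $0$ and positive at $\eta R$. So $\zeta(u)\in(0,\eta R)$, and $\zeta(u)^\alpha I(\zeta(u)u)=s$. Since $\eta<1/2$, the point $\zeta(u)u$ lies in $V$.

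*Step 4: there are no other covered points.* If $r>0$ and $ru\in V$, then $ru\cdot X_k\le|X_k|^2/2$ for every $k$. Therefore
$$\frac{\partial}{\partial r}|u-X_k/r|^2=\frac{2(ru\cdot X_k-|X_k|^2)}{r^3}<0 .$$
The cell $V$ is convex, so it meets the ray in an interval. On that interval
$$r^\alpha I(ru)=\sum_kh_k|u-X_k/r|^{-\alpha}$$
is strictly increasing. The covered part of the ray is therefore exactly $0\le r<\zeta(u)$, and $A(s)=\kappa\langle\zeta(u)^d\rangle$. Averaging (8) and using (7) proves (ii).

*Step 5: the remainder.* If $\xi\le1$, then (i) and (ii) bound the remainder by $2^d\kappa\rho^d\xi^{2n}$, and $\xi^{2n}\le\xi^q$. If $\xi>1$, then (i) gives $\sum_{j<n}|T_j|\le\frac43\,2^d\kappa\rho^d\xi^{2n-2}$, and $\xi^{2n-2}\le\xi^q$. This proves (iii). ∎

## 5. Proofs of Theorems 1 and 2

In this section $s=h/\theta$. By (5),
$$2^d\kappa\rho^d\le s^\delta M,\qquad \xi^\alpha\le\frac{Ls}{h_1+JR^\alpha}.\tag{9}$$
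Whenever $T_j$ is integrable, independence of $h$ and $I$ gives $\lambda\mathbb E^oT_j=c_j\theta^{-\delta_j}$.

### Proof of Theorem 1

By Lemma 3, $\theta^\delta A(h/\theta)\le h^\delta M$ and $\lambda\mathbb E^o[h^\delta M]\le B$. With (4), this gives $p(\theta)\le B\theta^{-\delta}$.

As $\theta\to\infty$ we have $\xi\to0$ almost surely. So Lemma 4(iii), with $n=1$ and $q=2$, gives $\theta^\delta A(h/\theta)\to\kappa h^\delta I_0^{-\delta}$. Dominated convergence proves (1).

The constant $c_0$ is positive because $I_0<\infty$. Its upper bound is Lemma 2 with $l=1$.

For uniformity, use Lemma 4(iii) with $n=1$ and both $q=0$ and $q=2$. With (9) and Lemma 3, it gives $|A(s)-T_0|\le3s^\delta M\min(1,\xi^2)$. If $F(0)=0$, we obtain
$$|\theta^\delta p(\theta)-c_0|\le\frac{3B}\mu\,\mathbb E\Big[h^\delta\min\Big\{1,\Big(\frac{Lh}{\theta h_1}\Big)^{2/\alpha}\Big\}\Big].$$
The right side does not depend on $\Phi$, and it tends to $0$ by dominated convergence. ∎

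The higher terms involve negative powers of $R$, which need not be integrable. However, a very close neighbour also makes $I_0$ large, unless it is in a deep fade. The next lemma quantifies this compensation.

**Lemma 5.** Under $(H_m)$,
$$2^d\kappa\lambda\,\mathbb E^o\big[I_0^{-\delta-m}R^{-m\alpha}\big]\le(1+m/\delta)\,KB/\mu .$$

*Proof.* Condition on everything except $h_1$, and put $v=JR^\alpha$. By (5), $I_0\ge J(1+h_1/v)$. Using $t^m\le(1+t)^m$, we get
$$\mathbb E(1+h_1/v)^{-\delta-m}=(\delta+m)\int_0^\infty\frac{F(vt)}{(1+t)^{\delta+m+1}}\,dt\le(1+m/\delta)Kv^m .$$
So the conditional mean of $I_0^{-\delta-m}R^{-m\alpha}$ is at most $(1+m/\delta)KJ^{-\delta}$. Now use $2^d\kappa J^{-\delta}\le M$ and Lemma 3. ∎

### Proof of Theorem 2

Assume $(H_m)$. Put $q=m\alpha$ and
$$Q=KL^m\,(B/\mu)\,\mathbb E[h^{\delta+m}]\,\theta^{-\delta-m}.$$
We have $\rho^d\xi^q=L^ms^{\delta+m}I_0^{-\delta-m}R^{-m\alpha}$. So Lemma 5 gives
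$$2^d\kappa\lambda\,\mathbb E^o[\rho^d\xi^q]\le(1+m/\delta)\,Q.\tag{10}$$
For $2j\le q$, Lemma 4(i) gives $|T_j|\le2^d\kappa\rho^d(1+\xi^q)$, which is integrable. This proves the absolute convergence claimed in (a).

By (9), $\xi>1$ implies both $h_1<Ls$ and $JR^\alpha<Ls$. Using Lemma 3 and integrating over $h_1$ first, we obtain
$$\lambda\mathbb E^o[A(s);\,\xi>1]\le KL^m\theta^{-\delta-m}\,\lambda\mathbb E^o\big[h^{\delta+m}M;\ JR^\alpha<Lh/\theta\big]\le Q.\tag{11}$$

(a) Apply Lemma 4(iii) with $n=\lceil q/2\rceil$ and take expectations. By (4), (10) and (11), the error is at most $(3+2m/\delta)Q$. This is (2).

(b) Take $n=\lfloor q/2\rfloor+1$, so that $2n-2\le q<2n$. Lemma 4(iii), with the exponents $q$ and $2n$, bounds the remainder by
$$2^{d+1}\kappa\rho^d\xi^q\min(1,\xi^{2n-q})+A(s)\mathbf 1\{\xi>1\}.$$
The variable $\theta^{\delta+m}\rho^d\xi^q$ is integrable and does not depend on $\theta$, while $\xi\to0$. So the first term has mean $o(\theta^{-\delta-m})$ by dominated convergence. The same holds for the second term, by the first inequality in (11) and the fact that $JR^\alpha>0$.

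(c) Here (9) gives $(\xi/2)^\alpha\le\theta_0h_+/(\theta h_-)$, which is a constant smaller than $1$. By Lemma 4(i) and (ii), $A(s)=\sum_jT_j$, and the terms are bounded by $2^d\kappa\rho^d$ times a fixed summable geometric sequence. Since $\rho^d$ is integrable, we may take expectations term by term. ∎

## 6. Proof of Theorem 3

Guo, Haenggi and Ganti [7] found the tail exponent $\delta+m$ for non-simple processes in which every point is doubled. We approximate such a process by simple ones.

Let $U$ be uniform on $[-\frac12,\frac12]^d$ and let $\mathbf e$ be a coordinate unit vector. For $0<\varepsilon\le1/8$, set
$$\Phi_\varepsilon=U+\mathbb Z^d+\{0,\varepsilon\mathbf e\}.$$
This network has $\lambda=2$ and $R=\varepsilon$. The constants $C$ and $c$ below do not depend on $\varepsilon$ or $\theta$.

*The coefficients tend to zero.* Lemma 5 gives $\mathbb E^oI_0^{-\delta-m}\le C\varepsilon^{m\alpha}$. For $2j<m\alpha$, Lemma 4(i) and Hölder's inequality give
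$$|c_j|\le C\varepsilon^{-2j}\,\mathbb E^oI_0^{-\delta_j}\le C\varepsilon^{\delta(m\alpha-2j)/(\delta+m)}\longrightarrow0\qquad(\varepsilon\to0).\tag{12}$$

*The probability stays large.* Let $h_z,h_z'$ be the fadings of the pair indexed by $z\in\mathbb Z^d$. The sum $S=\sum_{z\ne0}(h_z+h_z')|z|^{-\alpha}$ is almost surely finite, since $\mu<\infty$. Choose $b,S_0>0$ with $\mathbb P(h>b)>0$ and $\mathbb P(S\le S_0)>0$. Define $r$ by $(4r)^\alpha S_0=b/(2\theta)$. Take $\theta$ so large that $r\le1/8$, and let $\varepsilon\le r$.

Suppose $|U|\le r$. The pair with $z=0$ lies within distance $2r$ of the origin, and the pair with index $z\ne0$ is at distance at least $|z|/2$. So the serving point belongs to the pair with $z=0$.

Suppose also that the serving fading exceeds $b$, that its partner's fading is at most $b/(2\theta)$, and that $S\le S_0$. Then
$$\frac1{\mathrm{SIR}}<\frac{b/(2\theta)+(4r)^\alpha S_0}{b}=\frac1\theta .$$
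Hence, for all large $\theta$ and all $\varepsilon\le r$,
$$p(\theta)\ge\kappa r^d\,\mathbb P(h>b)\,F\big(b/(2\theta)\big)\,\mathbb P(S\le S_0)\ge c\,\theta^{-\delta-m}.$$
Letting $\varepsilon\to0$ with $\theta$ fixed, and using (12), proves (a).

For (b), note that the sums in Theorem 2(a) and 2(b) now coincide. Let $D_k(\theta)$ be the signed error for $\Phi_\varepsilon$ with $\varepsilon=2^{-k}$, $k\ge3$. For each positive integer $\theta$, consider the linear functional on $\ell^1$ given by
$$w\longmapsto\frac{\theta^{\delta+m}}{\omega(\theta)}\sum_kw_kD_k(\theta).$$
It is bounded by (2). By the proof of (a), its norm tends to infinity with $\theta$.

The uniform boundedness principle gives a vector $w$ on which these functionals are unbounded. Passing to its positive or negative part and normalising, we may take $w$ to be a probability vector. The corresponding mixture of the $\Phi_{2^{-k}}$ is a network of intensity $2$. Its Palm distribution is the same mixture of Palm distributions, so its error is $\sum_kw_kD_k(\theta)$. This proves (b). ∎

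## 7. Proof of Theorem 4

Now $d=2$ and the fading is Rayleigh. Then
$$p(\theta)=\mathbb Ee^{-\theta Z},\qquad Z=\sum_{y\ne x_0}h_y(|x_0|/|y|)^\alpha\in(0,\infty).$$
So $p$ is continuous and strictly decreasing from $1$ to $0$, and $G$ is well defined. Since $(1-p(\theta))/\theta\to\mathbb EZ$ as $\theta\to0$, we have, as in [1],
$$G_0=\frac{2}{(\alpha-2)\,\mathbb EZ},$$
with $G_0=0$ if $\mathbb EZ=\infty$.

**The expansion.** Theorem 2 with $m=1$ gives $p(\theta)=c_0\theta^{-\delta}+c_1\theta^{-2\delta}+o(\theta^{-2\delta})$. The Poisson formula of [4] reads
$$\frac1{p_{\rm PPP}(\theta)}=1+\int_1^\infty\frac{\theta\,dv}{\theta+v^{1/\delta}}=\frac{\theta^\delta}{\operatorname{sinc}\delta}+O(\theta^{-1}).$$
Substituting both into $p(G(\theta)\theta)=p_{\rm PPP}(\theta)$ and solving for $G(\theta)$ gives (3).

**A formula for $c_1$.** For $t>0$ put
$$f_t(x)=\frac{|x|^\alpha}{t+|x|^\alpha},\qquad \Lambda_t(x)=\mathbb E^oe^{-tI(x)}=\mathbb E^o\prod_kf_t(x-X_k).$$
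We claim that, for the three families in the theorem,
$$c_0=\lambda\pi\delta\int_0^\infty t^{\delta-1}\Lambda_t(0)\,dt,\qquad c_1=\frac{\lambda\pi\delta}4\int_0^\infty t^{2\delta-1}\,\Delta\Lambda_t(0)\,dt.\tag{13}$$
Both follow from the identity $y^{-b}=\Gamma(b)^{-1}\int_0^\infty t^{b-1}e^{-ty}dt$, together with $\mathbb Eh^b=\Gamma(1+b)$ and $\gamma_1=\pi/8$. For $c_1$, three interchanges need justification.

1. We have $|\nabla I(0)|\le\alpha I_0/R$ and $|\Delta I(0)|\le\alpha^2I_0/R^2$. Hence $\int_0^\infty t^{2\delta-1}|\Delta e^{-tI}(0)|\,dt\le CI_0^{-2\delta}R^{-2}$. This is integrable by Lemma 5 with $m=\delta$, so Fubini's theorem applies.
2. On $|x|\le R/2$, the first two derivatives of $e^{-tI}$ are bounded in terms of $R$ and $\alpha$ alone. So $\Delta$ commutes with the average over the fading.
3. The function $f_t$ is $C^2$, takes values in $[0,1]$, and has first and second derivatives that are $O((1+|x|)^{-\alpha})$. On $|x|\le1$, the first two derivatives of the product are therefore at most $C_t\big(1+\sum_k(1+|X_k|)^{-\alpha}\big)^2$. For a lattice this is a finite constant. For the Ginibre and Matérn processes it is Palm integrable, because their second and third product densities are bounded. So $\Delta$ commutes with the average over the points.

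It remains to find the sign of $\Delta\Lambda_t(0)$.

**Lattices.** Here $\Lambda_t=e^{-W}$, where $W(x)=\sum_{y\ne0}\log(1+t|x-y|^{-\alpha})$ and $y$ runs over the lattice. The function $W$ is even, so $\nabla W(0)=0$. Each summand has positive second derivative as a function of $\log|x-y|$, so its planar Laplacian is positive. Thus
$$\Delta\Lambda_t(0)=-e^{-W(0)}\Delta W(0)<0 .$$

**The Ginibre process.** Normalise $\lambda=1/\pi$. Kostlan's theorem [14, §4.7] says that the set of squared moduli of the points is distributed as a set of independent variables $Y_i\sim\mathrm{Gamma}(i+1,1)$, $i\ge0$.

Put $b_i=\mathbb E(1+tY_i^{-\alpha/2})^{-1}$ and $\Pi=\prod_ib_i$. The $b_i$ are strictly increasing. Also $\Pi>0$, since it is the Laplace transform of the total received power, which is finite.

For a radial test function $\chi$, compute $\mathbb E\sum_{x\in\Phi}\chi(x)\prod_{y\ne x}f_t(y)$ once by the Campbell–Mecke formula and once by Kostlan's theorem. Since $\Lambda_t$ is radial and continuous, comparing the two results gives
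$$\Lambda_t(x)=\Pi\,e^{-|x|^2}\sum_{i\ge0}\frac{|x|^{2i}}{i!\,b_i}.$$
Hence $\Delta\Lambda_t(0)=4\Pi\,(1/b_1-1/b_0)<0$.

**Matérn cluster processes.** After scaling, each point of a homogeneous Poisson parent process is replaced by a Poisson process of intensity $\nu$ on the unit disc around it. Let $D$ be the unit disc at the origin. The reduced Palm version is the union of a copy of $\Phi$ and an independent extra cluster whose centre is uniform on $D$ [13]. Therefore
$$\Lambda_t(x)=\frac{\ell_t}\pi\int_D\psi(x-y)\,dy,\qquad \psi(x)=\exp\Big(-\nu\int_D\big(1-f_t(x-z)\big)\,dz\Big).$$
Here $\ell_t=\mathbb E\prod_{y\in\Phi}f_t(x-y)$ is positive, and by stationarity it does not depend on $x$.

The function $\psi$ is radial. So for a unit vector $\mathbf e$, the divergence theorem gives
$$\Delta\Lambda_t(0)=2\ell_t\,\mathbf e\cdot\nabla\psi(\mathbf e)=2\ell_t\,\nu\,\psi(\mathbf e)\int_D\mathbf e\cdot\nabla f_t(\mathbf e-z)\,dz .$$
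This is positive, because $f_t$ is radially increasing and $\mathbf e\cdot(\mathbf e-z)>0$ inside $D$. Hence $c_1>0$, and (3) gives $G(\theta)>G_\infty$ for all large $\theta$.

**The counterexample.** Take parent intensity $1$, so that $\lambda=\pi\nu$. We show that $G_0<G_\infty$ when $\nu$ is large.

The reduced Palm intensity is at most $\lambda+\nu\le2\lambda$. By Jensen's inequality,
$$\Lambda_t(0)\ge\exp\Big(-2\lambda\int_{\mathbb R^2}\log(1+t|y|^{-\alpha})\,dy\Big)=e^{-C_\alpha\lambda t^\delta},$$
where $C_\alpha<\infty$ depends only on $\alpha$. By (13), $c_0\ge\pi/C_\alpha$. So $G_\infty$ is bounded away from $0$, uniformly in $\nu$.

Let $E$ be the event that the parent nearest to the origin is at distance between $2$ and $3$. Its probability is positive and does not depend on $\nu$. On $E$ we have $|x_0|\ge1$, and the cluster of that parent lies within distance $4$ of the origin. Hence
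$$\mathbb EZ\ge\mathbb P(E)\,4^{-\alpha}(\pi\nu-1).$$
Thus $G_0\to0$ as $\nu\to\infty$. For any sufficiently large fixed $\nu$, we conclude that $G(\theta)>G_\infty>G_0$ for all large $\theta$. ∎
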